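\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fv}{\mathfrak v}
\newcommand{\oL}{\overline\Lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Higher order equations on symmetric spaces]{Higher order Brezis--Nirenberg equations on symmetric spaces of arbitrary rank: Symmetry, existence and nonexistence of positive solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

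\begin{abstract}
We prove a Gidas--Ni--Nirenberg theorem on noncompact symmetric spaces of arbitrary rank, where there are no moving planes. It covers the spaces with restricted roots of type $A$, $B$, $C$, $D$, $E_6$ or $E_7$, such as $SL(l,\R)/SO(l)$ and the Siegel upper half space, and also the complex hyperbolic spaces. Let $P$ be a higher order operator of the same form as the GJMS operators of $\Hn$, and let $q$ be an integer not exceeding the critical exponent. We show that every positive finite energy solution of $Pu-\lambda u=u^{q-1}$ is invariant under the isotropy group of a point and strictly decreases along the rays from that point. The result extends to fractional operators and to power series nonlinearities with nonnegative coefficients. It yields the symmetry of Poincar\'e--Sobolev extremals, and a nonexistence theorem for the critical problem when the isometry group is complex. The proof expands the solution along a random tree into Gaussians on flat leaves. A Pohozaev identity then forces all these Gaussians to have the same center.
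\end{abstract}

\maketitle
{\small {\bf Keywords:} Higher order Brezis--Nirenberg problem, symmetric spaces of higher rank, symmetry of solutions, Poincar\'e--Sobolev inequalities, branching processes, Pohozaev identity.}

\section{Introduction}

Brezis and Nirenberg \cite{BN} studied the positive solutions of
$$
-\triangle u=\lambda u+u^{q-1}\ \text{ in }\Omega\subset\R^n,\qquad u=0\ \text{ on }\partial\Omega,\qquad q=\frac{2n}{n-2}.
$$
On a three dimensional ball they found the exact range of $\lambda$ for which a solution exists. That result rests on the theorem of Gidas, Ni and Nirenberg \cite{GNN} that positive solutions in a ball are radial. Symmetry has kept this role in later work, both for polyharmonic operators \cite{PS,GGS} and on the hyperbolic space $\Hn$. On $\Hn$ the moving plane method was developed in \cite{KP,ADG}, and Mancini and Sandeep \cite{MS} used symmetry to classify the positive finite energy solutions of the second order equation.

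\medskip

The higher order problem on $\Hn$ involves the GJMS operators
$$
P_k=\prod_{i=1}^k\Big(-\triangle_{\Hn}-\frac{(n-1)^2}{4}+\big(i-\tfrac12\big)^2\Big).
$$
Using the Hardy--Sobolev--Maz'ya inequalities of Lu and Yang \cite{LY1} and the integral form of the moving plane method \cite{CLO}, Li, Lu and Yang proved the following.

\begin{theorem}[\cite{LLY}]\label{LLY}
Let $2\le k<n/2$, $q=\frac{2n}{n-2k}$ and $0<\lambda<\prod_{i=1}^k(i-\frac12)^2$. Consider $P_ku-\lambda u=|u|^{q-2}u$ in $W^{k,2}(\Hn)$.
\begin{itemize}
\item[(i)] If $n\ge4k$, there is a nontrivial solution.
\item[(ii)] Every positive solution is radial and nonincreasing about some point.
\end{itemize}
\end{theorem}

See \cite{LT} for the endpoint value of $\lambda$ and \cite{Wa} for fractional operators. The inequalities behind this problem are now known far beyond $\Hn$: on the other spaces of rank one \cite{LY2,FLY}, and on symmetric spaces of any rank \cite{BP,Bh,KKR}. The symmetry theorem has not followed them, because its proofs use reflections in hypersurfaces. An irreducible symmetric space that contains a totally geodesic hypersurface has constant curvature \cite{Iw}, so such reflections do not exist in any other case.

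In rank one, Kalaj's recent work \cite{Ka} on the isoperimetric problem makes symmetrization available for first order energies, but this concerns minimizers only. In higher rank the solutions are not expected to be radial. The natural conclusion is invariance under an isotropy group. We know of no published theorem of this kind on an irreducible space of higher rank, even for minimizers. The purpose of this paper is to prove one for all positive solutions, in arbitrary rank and order.

\medskip

Let $X=G/K$ be a Riemannian symmetric space of noncompact type and dimension $n\ge3$, where $G$ is the identity component of the isometry group. We call $X$ \emph{admissible} if each irreducible factor is a complex hyperbolic space or has restricted root system of type $A_\ell$, $B_\ell$, $C_\ell$, $D_\ell$, $E_6$ or $E_7$. This includes the spaces of the groups
$$
SL(l,\R),\quad SL(l,\C),\quad SU^*(2l),\quad SO(l,l'),\quad SO(l,\C),
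$$
$$
Sp(l,\R),\quad Sp(l,\C),\quad SU(l,l),\quad Sp(l,l),\quad SO^*(4l),\quad SU(l,1).
$$
We say that a function is \emph{symmetric about a point} $o$ if it is invariant under the stabilizer of $o$ in $G$ and has negative derivative along every geodesic ray from $o$, away from $o$ itself.

Let $\Lambda$ be the bottom of the spectrum of $-\triangle$ on $X$. For any $c_1,\dots,c_k>0$ put
$$
\A=-\triangle-\Lambda,\qquad P=\prod_{i=1}^k(\A+c_i^2),\qquad \oL=\prod_{i=1}^kc_i^2 .
$$
On $\Hn$ the choice $c_i=i-\frac12$ gives $P=P_k$. For $0\le\lambda\le\oL$, let $\mathcal H_\lambda$ be the completion of $C_0^\infty(X)$ under
$E_\lambda(u)=\int_Xu\,(P-\lambda)u\,dx$.
If $\lambda<\oL$, then $\mathcal H_\lambda=W^{k,2}(X)$. A positive weak solution of
\begin{equation}\label{eq}
Pu-\lambda u=u^{q-1}\quad\text{on }X
\end{equation}
is a positive $u\in\mathcal H_\lambda\cap L^q(X)$ that satisfies \eqref{eq} in the sense of distributions. Our main result is the following.

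\begin{theorem}\label{main}
Let $X$ be admissible, $k\ge1$ and $0\le\lambda\le\oL$. Let $q\ge3$ be an integer with $(n-2k)q\le2n$, and assume $q\ge4$ if $\lambda=\oL$. Then every positive weak solution of \eqref{eq} is symmetric about some point of $X$.
\end{theorem}

\begin{remark}
The solution is not assumed to be a minimizer, and no decay rate or smallness is required. The critical exponent is covered whenever it is an integer, for instance when $n=4k$ or $n=6k$. The value $\lambda=\oL$ corresponds to the Hardy--Sobolev--Maz'ya endpoint.
\end{remark}

Theorem \ref{main} follows from a theorem on integral equations. Let $r\ge2$ and $r'=r/(r-1)$. We consider an operator $\G$ and functions $f$, $u$ with these properties:
\begin{itemize}
\item[(H1)] $\G$ is bounded from $L^{r'}(X)$ to $L^r(X)$.
\item[(H2)] $f(s)=\sum_{j\ge r}a_js^j$, where the $j$ are integers, $a_j\ge0$ and $f\not\equiv0$.
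\item[(H3)] $u\in C^1(X)\cap L^r(X)$ is positive and tends to zero at infinity, $\max u$ is less than the radius of convergence of $f$, and $u=\G f(u)$ almost everywhere.
\end{itemize}

\begin{theorem}\label{integral}
Let $X$ be admissible, and let $\G=\int_0^\infty e^{t\triangle}\mu(dt)$, where $\mu$ is a nonzero positive Radon measure on $(0,\infty)$. If {\rm(H1)--(H3)} hold, then $u$ is symmetric about some point of $X$.
\end{theorem}

With $r=2$ this applies to $\G=(\A+c^2)^{-\sigma}$ for all $c,\sigma>0$, and to $\G=((-\triangle)^\sigma+c)^{-1}$ for $0<\sigma<1$ and $c\ge0$. It also allows $f(s)=s(e^{\beta s^2}-1)$ with $\beta>0$, the nonlinearity attached to the Adams inequalities when $n=2k$.

\medskip

Below the critical exponent, solutions are provided by the Poincar\'e--Sobolev quotient
$$
S_{\lambda,q}=\inf_{u\in W^{k,2}(X)\setminus\{0\}}\frac{E_\lambda(u)}{\|u\|_q^2}.
$$
The existence part of the next theorem is a standard compactness argument. The new part is the symmetry.

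\begin{theorem}\label{existence}
Let $0\le\lambda<\oL$, $q>2$ and $(n-2k)q<2n$. Then $S_{\lambda,q}$ is attained, and every minimizer is a constant multiple of a positive weak solution of \eqref{eq}. If $X$ is admissible and $q$ is an integer, the absolute value of every minimizer is symmetric about a point.
\end{theorem}

As in \cite{BN}, symmetry leads to nonexistence at the critical exponent.

\begin{theorem}\label{nonexistence}
Let $X=G/K$ be admissible, with $G$ a complex Lie group. Let $n>2k$, $0\le\lambda<\oL$, and let $q\ge\frac{2n}{n-2k}$ be an integer. Then \eqref{eq} has no positive smooth solution in $W^{k,2}(X)$ that tends to zero at infinity. If $q=\frac{2n}{n-2k}$, it has no positive weak solution.
\end{theorem}

For example, the fourth order critical equation has no positive solution on the eight dimensional space $SL(3,\C)/SU(3)$ for any $0\le\lambda<\oL$. This contrasts with Theorem \ref{LLY}(i) on $\mathbb H^8$.

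\medskip

We now describe the proof. An admissible space is foliated by flat leaves, the orbits of a vector group. Along these leaves the heat kernel is an average of centered Gaussians. Gaussians are closed under both products and convolutions. Iterating $u=\G f(u)$ along a random tree therefore writes $f(u)$ as an average of Gaussians with random centers and covariances. We then compute one second moment in two ways, by a Pohozaev identity and by a count on the tree. The two values differ by a nonnegative term, which vanishes only if all the centers coincide. Applying this to every rotation of the foliation gives the theorem.

Several ingredients have well-known origins. Branching expansions of polynomial equations go back to McKean \cite{Mc}. Conditioning on distant generations of a tree, and describing Gaussian fields through harmonic functions, are standard in the theory of Gibbs measures \cite[Chapters 12 and 13]{Ge}. The count in Lemma \ref{count} is a matrix version of the fact that wired spanning forests have expected degree two \cite{BLPS}. Integer exponents also appear, for a different reason, in the theorem of Lenzmann and Sok \cite{LS} on minimizers in $\R^n$.

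\medskip

The method has two limitations. First, it needs nonnegative Taylor coefficients. It says nothing about noninteger $q$, and so it does not contain Theorem \ref{LLY}(ii). Theorem \ref{main} applies to a given space once $k\ge n/6$, which for $k=1$ means $n\le6$. Second, we do not treat the root systems $G_2$, $F_4$, $E_8$, nor $BC_\ell$ apart from the complex hyperbolic spaces.

\medskip

Section 2 contains the preliminaries. In Section 3 we prove symmetry along the leaves, which is the main step. Theorems \ref{integral} and \ref{main} are proved in Section 4, Theorem \ref{existence} in Section 5, and Theorem \ref{nonexistence} in Section 6.

\section{Notations and preliminaries}

\subsection{Symmetric spaces}
We refer to \cite{He1,He2}. Let $o$ be the point fixed by $K$, and let $\fg=\mathfrak k\oplus\fp$ be the Cartan decomposition, with involution $\theta$. We identify $\fp$ with $T_oX$. Let $\fa\subset\fp$ be maximal abelian. Denote by $\fg_\alpha$ the root spaces, by $H_\alpha\in\fa$ the vector dual to the root $\alpha$, and by $W$ the Weyl group. The normalizer $N_K(\fa)$ induces $W$ on $\fa$.

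The Iwasawa group $AN$ acts simply transitively on $X$, so the metric of $X$ is a left invariant metric on $AN$. Its Lie algebra $\mathfrak s=\fa\oplus\bigoplus_{\alpha>0}\fg_\alpha$ is identified with $\fp$ by $Y\mapsto\frac12(Y-\theta Y)$, and this direct sum is orthogonal. We write $\fp_\alpha$ for the image of $\fg_\alpha$. Thus $\fa^\perp=\bigoplus_{\alpha>0}\fp_\alpha$.

\subsection{Foliations by flat leaves}

\begin{lemma}\label{split}
Let $X$ be admissible. There is an orthogonal decomposition $\mathfrak s=\fb\oplus\fv$, where $\fb$ is a subalgebra containing $\fa$ and $\fv$ is an abelian ideal, such that:
\begin{itemize}
\item[(a)] if $\fv_\fp$ is the image of $\fv$ in $\fp$, the spaces $\Ad(w)\fv_\fp$ with $w\in N_K(\fa)$ span $\fa^\perp$;
\item[(b)] every root is $W$-conjugate to a root $\beta$ with $\fg_\beta\cap\fv\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Taking direct sums, we may assume that $X$ is irreducible.

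For the types $A_\ell,\dots,E_7$ in the definition, some simple root has coefficient one in the highest root. Let $H_0\in\fa$ be the vector on which this simple root equals $1$ and the other simple roots vanish. Then $\alpha(H_0)\in\{0,1\}$ for all $\alpha>0$. Put
$$
\fv=\bigoplus_{\alpha(H_0)=1}\fg_\alpha,\qquad \fb=\fa\oplus\bigoplus_{\alpha>0,\ \alpha(H_0)=0}\fg_\alpha .
$$
Then $\fb$ is a subalgebra and $\fv$ is an ideal. It is abelian because no root takes the value $2$ at $H_0$. Since $W$ acts irreducibly, the orbit $WH_0$ spans $\fa$. Hence every root has a conjugate $\beta$ with $\beta(H_0)=\pm1$, and we may take the plus sign because $-\beta$ is conjugate to $\beta$. Then $\fg_\beta\subset\fv$, which gives (a) and (b).

For the complex hyperbolic space of complex dimension $l\ge2$, the algebra $\fg_\alpha\oplus\fg_{2\alpha}=\C^{l-1}\oplus\R$ is the Heisenberg algebra. Take $\fb=\fa\oplus\R^{l-1}$ and $\fv=i\R^{l-1}\oplus\fg_{2\alpha}$. Property (b) is clear. Property (a) holds because the centralizer of $\fa$ in $K$ acts on $\C^{l-1}$ as $U(l-1)$.
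\end{proof}

Let $B$ be the subgroup of $AN$ with Lie algebra $\fb$, and identify $\fv$ with $\R^m$. We use the global coordinates
$$
x=(b,v)\longmapsto\exp(v)\,b\cdot o,\qquad b\in B,\quad v\in\R^m .
$$
The Maurer--Cartan form is $b^{-1}db+\Ad(b)^{-1}dv$, and its two terms are orthogonal. So the metric is $g_B+|\Ad(b)^{-1}dv|^2$, where $g_B$ is the left invariant metric of $B$. Consequently the volume is $dx=db\,dv$ for a smooth positive measure $db$ on $B$, and
\begin{equation}\label{lap}
\triangle=L+\tr\big(M(b)\nabla_v^2\big).
\end{equation}
Here $M(b)$ is a positive definite matrix, and $L$ is a left invariant elliptic operator on $B$ that is symmetric with respect to $db$.

\subsection{The heat kernel along the leaves}
For a positive definite $m\times m$ matrix $T$, let $\gamma_T$ be the centered Gaussian density on $\R^m$ with covariance $T$. We shall use the rules
\begin{equation}\label{gauss}
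\gamma_S*\gamma_T=\gamma_{S+T},\qquad
\prod_i\gamma_{R_i}(v-h_i)=\text{const}\cdot\gamma_S(v-h).
\end{equation}
In the second rule $S^{-1}=\sum R_i^{-1}$ and $h=S\sum R_i^{-1}h_i$, and the constant does not depend on $v$.

\begin{lemma}\label{heat}
In the coordinates $(b,v)$, the operator $\G$ of Theorem \ref{integral} has the kernel
\begin{equation}\label{kernel}
\G(x,x')=\int\gamma_T(v-v')\,\kappa(b,b';dT).
\end{equation}
Here $\kappa$ is a countable sum of finite positive kernels, and $\kappa(b,b';\cdot)=\kappa(b',b;\cdot)\ne0$ for all $b,b'$.
\end{lemma}

\begin{proof}
Let $b_t$ be the diffusion generated by $L$. It does not explode, since $L$ is left invariant. Let $p_t^B$ be its positive symmetric transition density with respect to $db$. By \eqref{lap}, the diffusion generated by $\triangle$ is $(b_t,v_t)$, where $dv_t=\sqrt{2M(b_t)}\,d\omega_t$ for an independent standard Brownian motion $\omega$.

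Given the path of $b$, the increment $v_t-v_0$ is a centered Gaussian with covariance $T=2\int_0^tM(b_s)\,ds$. Let $\kappa_t(b,b';\cdot)$ be the law of $T$ under the bridge from $b$ to $b'$ in time $t$. Reversing time exchanges $b$ and $b'$ and does not change $T$. Hence $\kappa=\int p_t^B\,\kappa_t\,\mu(dt)$ has the stated properties.
\end{proof}

\subsection{The Green's function of $P-\lambda$}
We need the Poincar\'e--Sobolev inequality \cite{BP}: for $2<r\le\frac{2n}{n-2}$ there is $c>0$ such that
\begin{equation}\label{PS}
\int_Xu\,\A u\,dx\ge c\,\|u\|_r^2,\qquad u\in C_0^\infty(X).
\end{equation}

\begin{lemma}\label{green}
Let $r=2$ if $0\le\lambda<\oL$, and let $r=\min\{3,\frac{2n}{n-2}\}$ if $\lambda=\oL$. Then $\mathcal H_\lambda\subset L^r$. There is an operator $\G_\lambda=\int_0^\infty e^{t\triangle}\mu_\lambda(dt)$ as in Theorem \ref{integral} that satisfies {\rm(H1)}. For $0\le g\in L^{r'}\cap L^2$, the function $\G_\lambda g$ is the unique solution in $\mathcal H_\lambda$ of $(P-\lambda)u=g$.
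\end{lemma}

\begin{proof}
Put $p(s)=\prod(s+c_i^2)$. Then $1/p$ is the Laplace transform of the positive function $\nu=e^{-c_1^2t}*\cdots*e^{-c_k^2t}$. For $s>0$ we have $p(s)>\lambda$, so
$$
\frac1{p(s)-\lambda}=\int_0^\infty e^{-st}\nu_\lambda(t)\,dt,\qquad \nu_\lambda=\sum_{l\ge0}\lambda^l\,\nu^{*(l+1)} .
$$
Set $\mu_\lambda(dt)=e^{\Lambda t}\nu_\lambda(t)\,dt$. If $\lambda<\oL$, the formula also holds at $s=0$. The spectral theorem then gives $\G_\lambda=(P-\lambda)^{-1}$, a bounded operator on $L^2$.

Now let $\lambda=\oL$. Since $p(s)-\oL\ge p'(0)s$, \eqref{PS} gives $E_{\lambda'}(u)\ge E_{\oL}(u)\ge c\|u\|_r^2$ for all $\lambda'\le\oL$. By duality the operators $\G_{\lambda'}:L^{r'}\to L^r$ are bounded uniformly for $0\le\lambda'<\oL$. Their kernels increase to that of $\G_{\oL}$, so (H1) holds. Moreover,
$$
E_{\oL}(\G_{\lambda'}g)\le\int g\,\G_{\lambda'}g\le C .
$$
Hence $\G_{\oL}g$ lies in $\mathcal H_{\oL}$ and solves the equation. Uniqueness follows from the density of $C_0^\infty$.
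\end{proof}

\subsection{A known regularity fact}

\begin{lemma}\label{reg}
Under the assumptions of Theorem \ref{main}, a positive weak solution is smooth, is positive everywhere, and tends to zero at infinity.
\end{lemma}

\begin{proof}
We recall the standard argument. Balls of equal radius are isometric, so the constants in local elliptic estimates do not depend on the center. The potential $V=u^{q-2}$ lies in $L^{q/(q-2)}$, and $\frac q{q-2}\ge\frac n{2k}$.

If this inequality is strict, interior $W^{2k,s}$ estimates and the Sobolev embedding show in finitely many steps that $u$ is locally bounded.

If equality holds, choose $\delta$ so that $\|V\|_{n/2k}$ is small on every ball of radius $\delta$. On such a ball the Dirichlet problem for $P-V$ is uniquely solvable in $W^{2k,s}$ for $s$ near $q'$, by perturbation from $P$. We have $u\in W^{2k,q'}_{\rm loc}$. So for a cutoff $\chi$, the function
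$(P-V)(\chi u)=\lambda\chi u+[P,\chi]u$
lies in $L^s$ for some $s>q'$. Hence $u\in L^{q_1}_{\rm loc}$ for some $q_1>q$, and the previous iteration applies.

In both cases the bound for $u$ near $x$ tends to zero with the $L^q$ norm of $u$ on a ball of fixed radius about $x$. So $u\to0$ at infinity. Since $q$ is an integer, $u$ is smooth. By Lemma \ref{green}, $u=\G_\lambda u^{q-1}$, and the positivity of the heat kernel gives $u>0$ everywhere.
\end{proof}

\section{Symmetry of the solution along the leaves}

This section uses only the product structure $X=B\times\R^m$, $dx=db\,dv$, and the form \eqref{kernel} of the kernel.

\begin{theorem}\label{leaf}
Let $\G$ have a kernel \eqref{kernel}, with $\kappa$ as in Lemma \ref{heat}, and assume {\rm(H1)--(H3)}. Then there is $v_0\in\R^m$ such that for all $b\in B$ and $z\in\R^m\setminus\{0\}$,
$$
u(b,v_0+z)=u(b,v_0-z).
$$
Moreover, $\tau\mapsto u(b,v_0+\sqrt\tau\,z)$ is completely monotone on $(0,\infty)$ and has negative derivative.
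\end{theorem}

Put $g=f(u)$ and $F(s)=\int_0^sf$. On $[0,\max u]$ we have
\begin{equation}\label{fbounds}
f(s)\le Cs^r,\qquad f'(s)\le Cs^{r-1},\qquad f''(s)\le Cs^{r-2}.
\end{equation}
In particular $g\in L^1\cap L^\infty$. The quantity we compute in two ways is
\begin{equation}\label{I}
I=\iint g(x)g(x')\int\big\langle v-v',T^{-1}(v-v')\big\rangle\,\gamma_T(v-v')\,\kappa(b,b';dT)\,dx\,dx'.
\end{equation}

\subsection{A Pohozaev identity}

\begin{lemma}\label{poho}
$I=2m\int_XF(u)\,dx$.
\end{lemma}

\begin{proof}
Let $D_s\phi(b,v)=\phi(b,e^{-s}v)$ and $\G_s=D_s\G D_{-s}$. Each $\G_s$ satisfies (H1), and its kernel is \eqref{kernel} with $\gamma_T$ replaced by $\gamma_{e^{2s}T}$. With $\zeta=\langle z,T^{-1}z\rangle$ we have
$$
\gamma_{e^{2s}T}(z)=e^{-ms}\det(2\pi T)^{-1/2}\exp\big(-\tfrac12e^{-2s}\zeta\big).
$$
For $|s|\le\frac12$, the first two $s$-derivatives of this function are bounded by $C_m\gamma_{e^2T}(z)$. The first derivative at $s=0$ is $(\zeta-m)\gamma_T(z)$. Since $\G_1$ is bounded, it follows that
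\begin{equation}\label{expand}
\G_s=\G+s\,\G'+O(s^2)
\end{equation}
as operators from $L^{r'}$ to $L^r$, where $\G'$ is bounded and
\begin{equation}\label{Gprime}
\int g\,\G'g=I-m\int ug .
\end{equation}
In particular $I$ is finite.

Put $u_s=D_su$ and $g_s=f(u_s)$, so that $u_s=\G_sg_s$. We claim that
\begin{equation}\label{lip}
\|u_s-u\|_r+\|g_s-g\|_{r'}\le C|s|.
\end{equation}
Given $\delta>0$, there is a compact set $Z$ outside which $u_s\le\delta$ for all $|s|\le\frac12$. On $Z$ we have $|g_s-g|\le C_Z|s|$, because $u\in C^1$. Outside $Z$, \eqref{fbounds} gives
$$
|g_s-g|\le C\delta\,\max(u,u_s)^{r-2}\,|u_s-u| .
$$
By H\"older's inequality,
$\|g_s-g\|_{r'}\le C\delta\|u_s-u\|_r+C_Z'|s|$,
with $C$ independent of $\delta$. Insert this in
$$
u_s-u=\G(g_s-g)+(\G_s-\G)g_s .
$$
Taking $\delta$ small and using \eqref{expand}, we obtain \eqref{lip}.

The symmetry of $\G$, together with \eqref{expand} and \eqref{lip}, now gives
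\begin{equation}\label{one}
\int(g\,u_s-u\,g_s)=\int g\,(\G_s-\G)g_s=s\int g\,\G'g+O(s^2).
\end{equation}
We evaluate the left side differently. Let $\Psi(t)=2F(t)-tf(t)$. The function
$$
t\mapsto f(a)t-af(t)-\Psi(t)+\Psi(a)
$$
vanishes at $t=a$ and has derivative $f(a)-f(t)-(a-t)f'(t)$. By \eqref{fbounds}, it is bounded in absolute value by $C\max(a,t)^{r-2}|t-a|^2$ for $a,t\in[0,\max u]$. Take $a=u$ and $t=u_s$, and use H\"older's inequality and \eqref{lip}. This yields
\begin{equation}\label{two}
\int(g\,u_s-u\,g_s)=\int\big(\Psi(u_s)-\Psi(u)\big)+O(s^2)=(e^{ms}-1)\int\Psi(u)+O(s^2).
\end{equation}
Comparing \eqref{one} with \eqref{two}, we get $\int g\,\G'g=2m\int F(u)-m\int ug$. The lemma follows from \eqref{Gprime}.
\end{proof}

\subsection{Expansion of the solution along a tree}
For almost every $x$, the equation $u=\G g$ says that
$$
\Pi(x;dx',dT)=\frac{g(x')}{u(x)}\,\gamma_T(v-v')\,\kappa(b,b';dT)\,dx'
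$$
is a probability measure. We grow a random tree from a particle at $x$ by the following rule.
\begin{itemize}
\item A particle at $x$ has $j$ children with probability $a_ju(x)^j/g(x)$.
\item The children independently receive a position $x'$ and a mark $T$ with law $\Pi(x;\cdot)$. They then reproduce independently by the same rule.
\end{itemize}
The position of a child has a density, so the exceptional null set is almost surely never visited. For a particle $\sigma$ we write $|\sigma|$ for its generation, $\sigma^-$ for its parent, $\sigma1,\dots,\sigma j_\sigma$ for its children, $x_\sigma=(b_\sigma,v_\sigma)$ for its position and $T_\sigma$ for its mark.

Define vectors $h_\sigma^N$ and matrices $S_\sigma^N$ by $h_\sigma^0=v_\sigma$, $S_\sigma^0=0$ and
\begin{equation}\label{rec}
(S_\sigma^{N+1})^{-1}=\sum_i(T_{\sigma i}+S_{\sigma i}^N)^{-1},\qquad
h_\sigma^{N+1}=S_\sigma^{N+1}\sum_i(T_{\sigma i}+S_{\sigma i}^N)^{-1}h_{\sigma i}^N .
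\end{equation}

\begin{lemma}\label{tree}
For almost every starting point, almost surely, $(h_\sigma^N,S_\sigma^N)$ converges as $N\to\infty$ for every $\sigma$. The limits $(h_\sigma,S_\sigma)$ satisfy \eqref{rec}, and $S_\sigma$ is positive definite.

Let the root $(b,v)$ be distributed according to the finite measure $g\,dx$, and let $\pi$ be the resulting distribution of $y=(b,h,S)$ at the root. Then the joint distribution of $(y,v)$ is
\begin{equation}\label{mix}
\gamma_S(v-h)\,dv\,\pi(dy).
\end{equation}
\end{lemma}

\begin{proof}
Let the root have distribution $g\,dx$, which we may normalize to a probability. Fix the genealogy of the first $N$ generations. In the joint distribution of their positions and marks, all factors $u$ cancel, and so do the factors $g$ before generation $N$. What remains is
$$
\prod_{|\sigma|<N}a_{j_\sigma}\prod_{1\le|\sigma|\le N}\gamma_{T_\sigma}(v_\sigma-v_{\sigma^-})\,\kappa(b_{\sigma^-},b_\sigma;dT_\sigma)\prod_{|\sigma|=N}g(x_\sigma)\prod_{|\sigma|\le N}dx_\sigma .
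$$
Later generations depend on these data only through the $x_\sigma$ with $|\sigma|=N$.

Let $\F_N$ be generated by the whole genealogy, all $b_\sigma$, all $T_\sigma$, and those $v_\sigma$ with $|\sigma|\ge N$. Given $\F_N$, the variables $v_\sigma$ with $|\sigma|<N$ have a density proportional to
$$
\prod_{1\le|\sigma|\le N}\gamma_{T_\sigma}(v_\sigma-v_{\sigma^-}).
$$
Integrate out the generations $N-1,\dots,1$ in turn by means of \eqref{gauss}. We find that, given $\F_N$, the coordinate $v$ of the root is Gaussian with mean $h^N$ and covariance $S^N$.

The fields $\F_N$ decrease to a field $\F_\infty$. Apply the reverse martingale theorem to a countable convergence determining family of test functions. It shows that, almost surely, these conditional laws converge weakly to the conditional law of $v$ given $\F_\infty$. When Gaussian laws converge weakly to a probability measure, the limit is Gaussian, possibly degenerate, and the means and covariances converge. So $(h^N,S^N)\to(h,S)$ almost surely. Given $\F_\infty$, the vector $v$ is Gaussian with mean $h$ and covariance $S$.

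Since $g>0$, the convergence holds almost surely for almost every starting point. It then holds at every particle, because each position has a density. The marks are positive definite, so \eqref{rec} passes to the limit and gives $S_\sigma>0$. Finally $y$ is $\F_\infty$-measurable, which proves \eqref{mix}.
\end{proof}

\subsection{A second computation of $I$}
Distribute $(x_1,x_2,T)$ according to the measure
$$
g(x_1)g(x_2)\,\gamma_T(v_1-v_2)\,\kappa(b_1,b_2;dT)\,dx_1\,dx_2 ,
$$
which has finite total mass $\int ug$. Then grow independent trees from $x_1$ and $x_2$. Let $y_i=(b_i,h_i,S_i)$ be the limits at the two roots. We write $\mathbf E$ for the integral with respect to the resulting finite measure, and put
$$
R=S_1+T+S_2,\qquad d=h_1-h_2 .
$$

\begin{lemma}\label{count}
$I=2m\int_XF(u)\,dx+\mathbf E\,\langle R^{-1}d,\,TR^{-1}d\rangle$.
\end{lemma}

\begin{proof}
By \eqref{mix}, the distribution of $(y_1,y_2,T,v_1,v_2)$ is
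\begin{equation}\label{edge}
\gamma_{S_1}(v_1-h_1)\,\gamma_T(v_1-v_2)\,\gamma_{S_2}(v_2-h_2)\,dv_1\,dv_2\;\kappa(b_1,b_2;dT)\,\pi(dy_1)\,\pi(dy_2).
\end{equation}
Given $(y_1,y_2,T)$, the difference $z=v_1-v_2$ therefore has a density proportional to $\gamma_T(z)\gamma_{S_1+S_2}(z-d)$. By \eqref{gauss} it is Gaussian, with mean $TR^{-1}d$ and covariance $TR^{-1}(S_1+S_2)$. Since $I=\mathbf E\langle z,T^{-1}z\rangle$, we get
\begin{equation}\label{three}
I=\mathbf E\,\langle R^{-1}d,TR^{-1}d\rangle+\mathbf E\tr(R^{-1}S_1)+\mathbf E\tr(R^{-1}S_2).
\end{equation}
The last two terms are equal, by the symmetry of $\kappa$.

To compute them, observe that $(x_1,x_2,T)$ has the distribution
$$
u(x_1)g(x_1)\,dx_1\,\Pi(x_1;dx_2,dT).
$$
Thus $x_2$, with its mark and its tree, has the law of one more child of $x_1$. The event that $x_1$ has $j$ children of its own has measure $a_j\int u^{j+1}$. On this event let $C_1,\dots,C_j$ be the matrices $(T_\sigma+S_\sigma)^{-1}$ of these children, and let $C_0=(T+S_2)^{-1}$. Given $x_1$ and $j$, the matrices $C_0,\dots,C_j$ are independent and identically distributed.

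By \eqref{rec}, $S_1^{-1}=C_1+\dots+C_j$. Also $R=C_0^{-1}+S_1$. Hence
$$
R^{-1}S_1=(S_1^{-1}R)^{-1}=C_0\,(C_0+C_1+\dots+C_j)^{-1}.
$$
The $j+1$ nonnegative numbers $\tr\big[C_i(C_0+\dots+C_j)^{-1}\big]$ have the same law and add up to $m$. Each of them therefore has conditional mean $m/(j+1)$, and
$$
\mathbf E\tr(R^{-1}S_1)=\sum_j\frac m{j+1}\,a_j\int u^{j+1}=m\int F(u).
$$
Substituting in \eqref{three} finishes the proof.
\end{proof}

{\bf Proof of Theorem \ref{leaf}.} Lemmas \ref{poho} and \ref{count} give $\mathbf E\langle R^{-1}d,TR^{-1}d\rangle=0$. Since $T>0$, we have $h_1=h_2$ almost everywhere. Integrating \eqref{edge} in $v_1$, $v_2$ and $T$, we see that the distribution of $(y_1,y_2)$ has the density
$$
\int\gamma_R(h_1-h_2)\,\kappa(b_1,b_2;dT)>0
$$
with respect to $\pi\otimes\pi$. So $h_1=h_2$ holds $\pi\otimes\pi$-almost everywhere. This means that $h$ equals a constant $v_0$ for $\pi$-almost every $y$.

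By \eqref{mix} and $u=\G g$, for almost every $(b,z)$ we now have
$$
u(b,v_0+z)=\iint\gamma_{S'+T}(z)\,\kappa(b,b';dT)\,\pi(dy'),\qquad y'=(b',h',S').
$$
The right side is even in $z$, so the evenness of $u$ follows by continuity.

For almost every $b$ and almost every unit vector $z$, the continuous function $\tau\mapsto u(b,v_0+\sqrt\tau z)$ agrees almost everywhere with the Laplace transform of a positive measure. It is therefore completely monotone. Pointwise limits preserve complete monotonicity, so this holds for all $b$ and $z$. A positive completely monotone function that tends to zero at infinity has negative derivative. \qed

\begin{remark}
On $\Hn$ the leaves are horospheres, and on the leaf through $o$ the distance $\rho$ to $o$ satisfies $\cosh\rho=1+|v|^2/2$. So Theorem \ref{leaf} adds to Theorem \ref{LLY}(ii) when $q$ is an integer: the solution is a completely monotone function of $\cosh\rho$.
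\end{remark}

\section{Symmetry on the whole space: Proofs of Theorem \ref{integral} and Theorem \ref{main}}

{\bf Proof of Theorem \ref{integral}.} The operator $\G$ commutes with isometries, so we may assume that $u$ attains its maximum at $o$. For each $\eta\in K$, the function $u\circ\eta$ satisfies (H3). By Lemma \ref{heat}, Theorem \ref{leaf} applies to it. On the leaf through $o$ it has a unique maximum, at $v_0$. But $o$ is a maximum point, so $v_0=0$. Thus
\begin{equation}\label{even}
(u\circ\eta)(b,v)=(u\circ\eta)(b,-v)\qquad\text{for all }\eta\in K .
\end{equation}

\emph{Invariance.} For $\eta\in K$ and $H\in\fa$, let $\xi(\eta,H)\in\fp^*$ be the differential at $o$ of the function $x\mapsto u(\eta\exp(H)x)$. We have $\exp H\in B$, and $\Ad(\exp H)$ preserves $\fv$. So \eqref{even} shows that $\xi(\eta,H)$ vanishes on $\fv_\fp$.

For $w\in N_K(\fa)$ we have $\eta w\exp(\Ad(w)^{-1}H)=\eta\exp(H)w$. Hence
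$$
\xi(\eta,H)\circ\Ad(w)=\xi\big(\eta w,\Ad(w)^{-1}H\big),
$$
and the right side vanishes on $\fv_\fp$. By Lemma \ref{split}(a), $\xi(\eta,H)$ vanishes on $\fa^\perp$.

For $Y\in\mathfrak k$, the $\fp$-component of $\Ad(\exp(-H))Y$ is $-\sinh(\operatorname{ad}H)Y$, which lies in $\fa^\perp$. Therefore
$$
\frac d{dt}\Big|_{t=0}u\big(\eta\exp(tY)\exp(H)\cdot o\big)=0 .
$$
Since $K$ is connected and $X=K\exp(\fa)\cdot o$, the function $u$ is $K$-invariant.

\emph{Monotonicity.} Put $U(H)=u(\exp H\cdot o)$. This is a $W$-invariant function on $\fa$. Let $\beta$ be a root, $0\ne Y\in\fg_\beta\cap\fv$ and $H'\in\ker\beta$. The vectors $Y$, $\theta Y$, $H_\beta$ span a copy of $\mathfrak{sl}(2,\R)$ that commutes with $H'$. In the corresponding hyperbolic plane, $\exp(tY)\cdot o$ is a horocycle through $o$. In polar coordinates,
$$
\exp(tY)\cdot o=\eta_t\exp(s(t)H_\beta)\cdot o\qquad(t>0).
$$
Here $\eta_t\in K$ commutes with $\exp H'$, and $s$ is an increasing diffeomorphism of $(0,\infty)$. In the coordinates $(b,v)$ this gives
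$$
U(H'+s(t)H_\beta)=u(\exp H',\,tY).
$$
By Theorem \ref{leaf}, the right side has negative derivative in $t$. So $dU_H(H_\beta)<0$ whenever $\beta(H)>0$. By Lemma \ref{split}(b) and $W$-invariance, this holds for every root $\beta$.

On each irreducible factor, the $W$-equivariant map $H\mapsto\sum_\beta\beta(H)H_\beta$ is a positive multiple of the identity. Hence $H=\sum_\beta c_\beta\,\beta(H)H_\beta$ with constants $c_\beta>0$, and
$$
dU_H(H)=\sum_\beta c_\beta\,\beta(H)\,dU_H(H_\beta)<0\qquad\text{for }H\ne0 .
$$
Every ray from $o$ has the form $\eta\exp(tH)\cdot o$, so the proof is complete. \qed

\medskip

{\bf Proof of Theorem \ref{main}.} Take $r$ and $\G_\lambda$ from Lemma \ref{green}, and let $f(s)=s^{q-1}$. Our assumptions on $q$ give $q-1\ge r$, so (H1) and (H2) hold. By Lemma \ref{reg}, $u$ is smooth and tends to zero at infinity, and $u\in\mathcal H_\lambda\subset L^r$. Thus $u^{q-1}\in L^1\cap L^\infty$, and Lemma \ref{green} gives $u=\G_\lambda f(u)$. So (H3) holds, and Theorem \ref{integral} applies. \qed

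\section{Existence of solutions: Proof of Theorem \ref{existence}}

Write $S=S_{\lambda,q}$, which is positive by the Sobolev embedding. Let $u_i$ be a minimizing sequence with $\|u_i\|_q=1$. It is bounded in $W^{k,2}(X)$. Cover $X$ by unit balls $B_l$ with bounded overlap. The Sobolev inequality on each ball gives
$$
1=\|u_i\|_q^q\le C\sup_l\|u_i\|_{L^q(B_l)}^{q-2}\,\|u_i\|_{W^{k,2}}^2 .
$$
After composing with isometries, we may assume that $\|u_i\|_{L^q(B_1)}\ge c>0$. By Rellich's theorem, a subsequence converges weakly and almost everywhere to some $u\ne0$.

Let $t=\|u\|_q^q\in(0,1]$. The Brezis--Lieb lemma \cite{BL} gives $\|u_i-u\|_q^q\to1-t$, so
$$
S=E_\lambda(u)+\lim E_\lambda(u_i-u)\ge S\big(t^{2/q}+(1-t)^{2/q}\big).
$$
Hence $t=1$, and $u$ is a minimizer.

Now let $u$ be any minimizer with $\|u\|_q=1$, and put $\phi=|u|^{q-2}u$. The Euler--Lagrange equation is $u=S\,\G_\lambda\phi$. By duality,
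$\int\psi\,\G_\lambda\psi\le S^{-1}\|\psi\|_{q'}^2$
for all $\psi\in L^{q'}$, and equality holds at $\psi=\phi$. The kernel of $\G_\lambda$ is strictly positive. If $\phi$ changed sign, then $\psi=|\phi|$ would violate this inequality. So $\phi$ has one sign, and $|u|=S\,\G_\lambda|\phi|>0$.

Thus $S^{1/(q-2)}|u|$ is a positive weak solution of \eqref{eq}. The last assertion of the theorem follows from Theorem \ref{main}. \qed

\section{Nonexistence of solutions: Proof of Theorem \ref{nonexistence}}

By Lemma \ref{reg} it suffices to prove the first assertion. Suppose that $u$ is such a solution. Then $u^{q-1}\in L^2$ and $u=\G_\lambda u^{q-1}$. By Theorem \ref{integral} with $r=2$, we may assume that $u$ is $K$-invariant.

Identify $X$ with $\fp\cong\R^n$ by the exponential map. Its Jacobian $J$ is smooth and $K$-invariant, and on $\fa$ it is given by
$$
J(H)=\prod_{\alpha>0}\Big(\frac{\sinh\alpha(H)}{\alpha(H)}\Big)^2 .
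$$
In particular $J$ increases along rays. Since $G$ is complex, every smooth $K$-invariant function $\psi$ satisfies
$$
J^{1/2}\A\psi=-\triangle_{\R^n}(J^{1/2}\psi);
$$
see \cite[Chapter II, \S3]{He2}. Hence $\phi=J^{1/2}u$ solves
\begin{equation}\label{flat}
\sum_{l=0}^ke_l(-\triangle_{\R^n})^l\phi=Q\,\phi^{q-1},\qquad Q=J^{1-q/2}.
\end{equation}
The coefficients are defined by $\sum e_ls^l=\prod(s+c_i^2)-\lambda$, so they are all positive. Also $x\cdot\nabla Q\le0$.

Multiplication by $J^{1/2}$ is an isometry from $L^2(X)$ to $L^2(\R^n)$, and $\A^lu\in L^2(X)$ for $l\le k$. Therefore $\phi\in W^{2k,2}(\R^n)$. Moreover $\int_{\R^n}Q\phi^q=\int_Xu^q<\infty$.

Put $N_l=e_l\int\phi\,(-\triangle_{\R^n})^l\phi>0$. Multiplying \eqref{flat} by $\phi$ gives $\sum N_l=\int Q\phi^q$. Next multiply \eqref{flat} by $\chi(x/R)\,x\cdot\nabla\phi$, where $\chi\ge0$ is a cutoff equal to one on the unit ball, and integrate by parts. The terms containing derivatives of $\chi$ are bounded by
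$$
C\int_{|x|\ge R}\Big(\sum_{l\le k}|\nabla^l\phi|^2+Q\phi^q\Big),
$$
which tends to zero as $R\to\infty$. Since $x\cdot\nabla Q\le0$, we obtain
$$
\sum_{l=0}^k\frac{n-2l}2\,N_l\le\frac nq\int Q\phi^q=\frac nq\sum_{l=0}^kN_l .
$$
But $\frac nq\le\frac{n-2k}2$, and $\frac{n-2k}2<\frac{n-2l}2$ for $l<k$. This contradicts $N_0>0$. \qed

\end{document}
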